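# Ko-space duality without distributivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini and Jung proved that ko-spaces are equivalent to *distributive* bi-dcpos. We remove the distributivity hypothesis: weakening the separation axioms of ko-spaces gives a self-dual category of spaces equivalent to the category of *all* bi-dcpos. We also answer their question on bifounded polarities, and show that each of the three pairwise equivalences in their main theorem is equivalent to the Axiom of Choice. Finally, we describe how the duality interacts with tensor products. Among pointed bi-dcpos, the distributive ones are exactly those that satisfy a product formula for points. Among additive bi-dcpos, the dualizable ones are exactly the stably compact spaces.

## 1. Introduction

### Previous results

The main theorem of Abbadini and Jung [AJ, §5.3] says that three self-dual categories are equivalent:

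- ko-spaces;
- bi-dcpos satisfying a cut rule, which they call distributive;
- embedded bi-dcpos whose complete lattice is distributive.

This places the duality between sober spaces and spatial frames in a symmetric setting. It provides no space for a non-distributive bi-dcpo, so it omits many continuous domains, including all finite non-distributive lattices. The proof uses Zorn's lemma and a theorem of Erné [E1] on doubly founded polarities. The authors ask whether "doubly founded" can be weakened to "bifounded" [AJ, §4.2].

Without distributivity, Urquhart [Ur] and Ploščica [Pl] represented bounded lattices by maximal filter–ideal pairs; see [BCM] for the corresponding categorical dualities. Craig, Gouveia and Haviar [CGH] gave a topology-free version for a class of perfect lattices. More recently, Marquès [Ma] generalized the locally compact, pointfree part of the two-sorted theory, and Kurz, Moshier and Jung [KMJ] treated relational dualities for compact ordered spaces. To my knowledge, no spatial counterpart of the category of all bi-dcpos has been given.

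### New results

We use closed sets in place of open sets, so that the symmetry is a literal exchange of two families.

**Definition.** A *ko-system* is a set $X$ with two families $\mathcal K,\mathcal C$ of subsets, called *k-sets* and *c-sets*, such that:

- **(G1)** Each $x\in X$ lies in a least k-set $K_x$ and a least c-set $C_x$, and $K_x\cap C_x=\{x\}$.
- **(G2)** If $K\not\subseteq K'$ are k-sets, then some c-set meets $K$ and misses $K'$.

It is a *generalized ko-space* if in addition:

- **(G3)** If $\mathcal F\subseteq\mathcal K$ is codirected, then $\bigcap\mathcal F\in\mathcal K$, and every c-set meeting all members of $\mathcal F$ meets $\bigcap\mathcal F$.

Axioms (G2) and (G3) are also required with $\mathcal K$ and $\mathcal C$ exchanged. The *de Groot dual* is $X^\partial=(X,\mathcal C,\mathcal K)$.

A ko-system is *ordered* if $X$ has a partial order with $K_x={\uparrow}x$ and $C_x={\downarrow}x$ for all $x$. The ko-spaces of [AJ] are exactly the ordered generalized ko-spaces, their o-sets being the complements of the c-sets.

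Write $\Omega X$ for the polarity $(\mathcal K,\mathcal C,\text{“meets”})$. The remaining terms are defined in §§2, 3 and 6.

**Theorem A.**

1. (ZF) $\Omega$ is an equivalence from ko-systems to bifounded polarities, and it commutes with the self-dualities.
2. It restricts to an equivalence between generalized ko-spaces and all bi-dcpos. The category of ko-spaces and c-relations of [AJ] is a full subcategory of the former.

**Theorem B.** (ZF) For a ko-system $X$, the following are equivalent:

- (a) $\Omega X$ satisfies the cut rule;
- (b) every point of $\Omega X$ is prime;
- (c) $X$ is ordered;
- (d) the concept lattice of $\Omega X$ is distributive.

Bi-dcpos and embedded bi-dcpos are equivalent in general [E2; AJ, §5.2]. So Theorems A and B contain the main theorem of [AJ] as their distributive case. The equivalence (a)⇔(d), with Theorem A(1), answers the question of [AJ, §4.2] affirmatively. Combined with [AJ, §6.1], Theorem A gives *every* continuous domain a space whose de Groot dual is the space of its Lawson dual.

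**Theorem C.** Over ZF, each of the following is equivalent to the Axiom of Choice (AC):

- (i) every bi-dcpo is isomorphic to $\Omega X$ for a generalized ko-space $X$;
- (ii) every bi-dcpo satisfying the cut rule is isomorphic to $\Omega X$ for a ko-space $X$;
- (iii) every bi-dcpo with distributive concept lattice is isomorphic to $\Omega X$ for a ko-space $X$;
- (iv) every bi-dcpo satisfying the cut rule has a distributive concept lattice.

By contrast, spatiality of frames with enough Scott-open filters is equivalent to the Ultrafilter Principle [E3], which is strictly weaker than AC [HL].

The next two theorems concern tensor products that make the categories of pointed and of additive bi-dcpos $*$-autonomous, with $\partial$ as the duality. Both categories contain all well-filtered $T_0$ spaces.

**Theorem D.** For pointed bi-dcpos $A,B$ and the pointed tensor product, there is a canonical injection
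$$\pi\colon \operatorname{pt}A\times\operatorname{pt}B\to\operatorname{pt}(A\otimes B).$$
The following are equivalent: $A$ satisfies the cut rule; $\pi$ is bijective for all $B$; $\pi$ is bijective for $B=A^\partial$.

For pointed ko-spaces $X,Y$, the space of $\Omega X\otimes\Omega Y$ is a ko-space on the product poset $X\times Y$. Its k-sets are the rectangles $K\times L$ of k-sets, and its c-sets are the c-relations $X\to Y^\partial$. Thus, on pointed objects, the equivalence of [AJ] is an equivalence of $*$-autonomous categories.

**Theorem E.** An additive bi-dcpo is dualizable for the additive tensor product if and only if it is isomorphic to $\Omega X$ for a stably compact space $X$, equipped with its compact saturated sets and its closed sets.

Several ingredients are borrowed. Our points are Urquhart's maximal pairs, and the relation $E$ of §3 is Ploščica's. Our morphisms are a form of the bonds of formal concept analysis [GW]; compare [Mo]. The tensor products are a variant of the separated extensional Chu construction [Ba1, Ba2], and Lamarche [La] studied closely related Chu spaces. I do not claim their existence as new. The "if" half of Theorem E is close to the theory in [JKM]. Its "only if" half parallels the theorem of Higgs and Rowe [HR] that dualizable sup-lattices are completely distributive.

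## 2. Polarities

A *polarity* is a triple $A=(\mathcal K,\mathcal C,\bowtie)$ with ${\bowtie}\subseteq\mathcal K\times\mathcal C$. We write $k\perp c$ when $k\bowtie c$ fails. The *row* of $k$ is $\{c:k\bowtie c\}$, and the *column* of $c$ is $\{k:k\bowtie c\}$.

All polarities are assumed *purified*: distinct elements have distinct rows, respectively columns. Identifying repeated rows and columns does not affect the cut rule, bifoundedness or the concept lattice, so this loses nothing for the question of [AJ].

We order $\mathcal K$ by inclusion of rows and $\mathcal C$ by inclusion of columns. Then $\bowtie$ is upward closed in both variables. In the notation of [AJ], $\mathcal O=\mathcal C^{\rm op}$ and $\vartriangleleft$ is $\perp$. The dual $A^\partial$ exchanges $\mathcal K$ and $\mathcal C$.

A *morphism* $f\colon A\to B$ is a function $f\colon\mathcal K_A\to\mathcal K_B$ for which there is a function $f^t\colon\mathcal C_B\to\mathcal C_A$, necessarily unique, with
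$$f(k)\bowtie d\iff k\bowtie f^t(d).$$
Equivalently, preimages of columns under $f$ are columns. These are the Galois morphisms of [AJ]. Both $f$ and $f^t$ are monotone.

A *bi-dcpo* is a polarity whose rows, and whose columns, are closed under codirected intersections. Codirected sets are nonempty. Equivalently, codirected subsets $F\subseteq\mathcal K$ and $G\subseteq\mathcal C$ have meets, and
$$\textstyle\bigwedge F\bowtie\bigwedge G\iff k\bowtie c\ \text{ for all }k\in F,\ c\in G.\tag{1}$$
This is the definition in [AJ].

The *concept lattice* $L(A)$ is the complete lattice of the sets $\{k:k\perp c\text{ for all }c\in T\}$, for $T\subseteq\mathcal C$. By the basic theorem of formal concept analysis [GW], it is the unique complete lattice with a join-dense copy of $\mathcal K$ and a meet-dense family $(u_c)_{c\in\mathcal C}$ such that $k\le u_c\iff k\perp c$. In it, $u_c\le u_{c'}$ if and only if $c'\le c$.

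The *cut rule* is called weak distributivity in [E1] and distributivity in [AJ]. In contrapositive form it reads:

> If $k\bowtie c$ and $l\perp d$, then either some $c'\le c$ satisfies $l\perp c'$ and $k\bowtie c'$, or some $k'\le k$ satisfies $k'\perp d$ and $k'\bowtie c$.

A *point* is a minimal element $x=(k_x,c_x)$ of ${\bowtie}\subseteq\mathcal K\times\mathcal C$ in the product order. Since $\bowtie$ is upward closed, this is the same as being minimal in each coordinate separately. Let $\operatorname{pt}A$ be the set of points. As in [AJ], $A$ is *bifounded* if every pair in $\bowtie$ lies above a point.

A point $x$ is *prime* if $k\bowtie c_x$ and $k_x\bowtie c$ imply $k\bowtie c$. This is equivalent to "$k\bowtie c_x$ implies $k_x\le k$", and also to "$k_x\bowtie c$ implies $c_x\le c$".

## 3. The duality

### Morphisms of ko-systems

On a ko-system $X$ define
$$x\mathrel{E}y\iff K_x\cap C_y\neq\varnothing .$$
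A k-set $K$ is the union of the $K_x$ with $x\in K$. Hence $E[K]=\{y:K\text{ meets }C_y\}$, and $E[x]=E[K_x]$. Similarly a c-set $C$ is the union of the $C_y$ with $y\in C$. This gives the first equivalence below, and (G2) then gives the second:
$$E[K]\text{ meets }C\iff K\text{ meets }C,\qquad E[K]\subseteq E[K']\iff K\subseteq K'.\tag{2}$$
The dual statements hold for $E^{-1}[C]$.

A *morphism* $X\to Y$ is a relation $R\subseteq X\times Y$ such that:

- **(R1)** If $R$ meets $K_x\times C_y$, then $x\mathrel Ry$.
- **(R2)** For each $K\in\mathcal K_X$ there is $K'\in\mathcal K_Y$ with $R[K]=E_Y[K']$. For each $C\in\mathcal C_Y$ there is $C'\in\mathcal C_X$ with $R^{-1}[C]=E_X^{-1}[C']$.

The identity of $X$ is $E_X$. The composite of $R\colon X\to Y$ and $S\colon Y\to Z$ relates $x$ to $z$ if and only if
$$\text{there is }y\in Y\text{ with }E_Y[y]\subseteq R[x]\text{ and }E_Y^{-1}[y]\subseteq S^{-1}[z].\tag{3}$$
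The dual of $R$ is the converse relation $Y^\partial\to X^\partial$. The proof below shows that these data form a category.

### Proof of Theorem A

**Step 1: $\Omega X$ is bifounded, with set of points $X$.** By (G2), $\Omega X$ is purified and its two orders are inclusion.

If $K\subseteq K_x$ and $C\subseteq C_x$ meet, then by (G1) they meet in $x$, so $K=K_x$ and $C=C_x$. Thus $(K_x,C_x)$ is a point. If $x\in K\cap C$, then $(K_x,C_x)\le(K,C)$. Hence $\Omega X$ is bifounded, and $x\mapsto(K_x,C_x)$ maps onto its points. This map is injective by (G1).

**Step 2: every bifounded polarity $A$ arises.** On $\operatorname{pt}A$ put
$$\hat k=\{x:k_x\le k\},\qquad \hat c=\{x:c_x\le c\}.$$
By bifoundedness, $\hat k$ meets $\hat c$ if and only if $k\bowtie c$. Therefore $\hat k\subseteq\hat l\iff k\le l$, and likewise for $\mathcal C$. This also proves (G2).

The least k-set and c-set containing $x$ are $\widehat{k_x}$ and $\widehat{c_x}$. A point lying in both is below $x$, and so equals $x$. This proves (G1). So $\operatorname{pt}A$ is a ko-system, and $A\cong\Omega\operatorname{pt}A$.

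**Step 3: morphisms.** For $f\colon\Omega X\to\Omega Y$, let $x\mathrel{R_f}y$ mean that $f(K_x)$ meets $C_y$. Condition (R1) holds because $f$ is monotone. Also,
$$R_f[K]=\{y: K\text{ meets }f^t(C_y)\}=\{y:f(K)\text{ meets }C_y\}=E_Y[f(K)],$$
and dually $R_f^{-1}[C]=E_X^{-1}[f^t(C)]$. So (R2) holds. By (2), $R_f$ determines $f$, and
$$f(K)\text{ meets }C\iff R_f\text{ meets }K\times C.\tag{4}$$

Conversely, let $R$ be a morphism. Put $f(K)=K'$ and $g(C)=C'$ as in (R2); these sets are unique by (2). Again by (2),
$$f(K)\text{ meets }C\iff R\text{ meets }K\times C\iff K\text{ meets }g(C).$$
So $f$ is a morphism with $f^t=g$, and (R1) gives $R=R_f$.

Clearly $R_{\rm id}=E$, and $R_{f^t}$ is the converse of $R_f$. For composition, take $R=R_f$ and $S=R_h$. Since $R[x]=E_Y[f(K_x)]$, the first inclusion in (3) says, by (2), that $y\in f(K_x)$. Dually, the second says that $y\in h^t(C_z)$. So (3) says that $f(K_x)$ meets $h^t(C_z)$, that is, $x\mathrel{R_{hf}}z$.

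This proves part (1), without any use of choice.

**Step 4: (G3) holds if and only if $\Omega X$ is a bi-dcpo.** The forward direction is immediate. Conversely, let $\mathcal F\subseteq\mathcal K$ be codirected, with meet $K$. If $x\in\bigcap\mathcal F$, then $K_x$ is a lower bound of $\mathcal F$, so $x\in K$. Thus $K=\bigcap\mathcal F$, and (1) gives (G3). The argument for $\mathcal C$ is the same.

**Step 5: every bi-dcpo is bifounded** (as observed in [AJ]). Let $(k_i,c_i)_i$ be a nonempty chain in $\bowtie$. Then $k_i\bowtie c_j$ for all $i,j$. By (1), $(\bigwedge k_i,\bigwedge c_j)$ is a lower bound of the chain in $\bowtie$. Zorn's lemma gives a point below each pair in $\bowtie$.

**Step 6: ko-spaces form a full subcategory.** On an ordered system, $E$ is the order, so $E[K]=K$ and $E^{-1}[C]=C$. Condition (R1) then says that $R$ is a weakening relation. Condition (R2) says that images of k-sets are k-sets and preimages of c-sets are c-sets. This is the definition of a c-relation. Formula (3) becomes ordinary composition of relations. ∎

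### Ordinary composition cannot be retained

**Proposition 1.** The forgetful functor from ko-spaces to posets and weakening relations does not extend to a functor on all generalized ko-spaces.

*Proof.* Consider the bi-dcpo $M$ with $\mathcal K=\{0,k_1,k_2,k_3,1\}$ and $\mathcal C=\{0,c_1,c_2,c_3,1\}$, where two nonzero elements are related except that $k_i\perp c_i$. Regard it as a space by Theorem A, and suppose that $G$ is an extension.

Let $D_n$ be the $n$-point ko-space in which all subsets are k-sets and c-sets. Elements $k$ are morphisms $D_1\to M$, and elements $c$ are morphisms $M\to D_1$. So they give subsets $G(k),G(c)$ of $G(M)$, which meet exactly when $k\bowtie c$.

For $i\ne j$ there is a morphism $D_2\to M$ sending the singletons to $k_i,k_j$ and the whole set to $1$. Hence $G(1)=G(k_i)\cup G(k_j)$. So an element lying in one of the three sets $G(k_i)$ lies in at least two of them. The same holds for the $G(c_i)$. An element of $G(k_1)\cap G(c_2)$ therefore lies in some $G(k_i)\cap G(c_i)$, which is empty. ∎

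## 4. Proof of Theorem B

(a)⇒(b). Let $l\bowtie c_x$ and $k_x\bowtie d$, and suppose $l\perp d$. Apply the cut rule to $k_x\bowtie c_x$. In the first alternative, minimality forces $c'=c_x$, so $l\perp c_x$. In the second it forces $k'=k_x$, so $k_x\perp d$. Both are contradictions.

(b)⇒(c). Primeness says that $K$ meets $C_x$ if and only if $x\in K$, and that $K_x$ meets $C$ if and only if $x\in C$. Hence
$$y\in K_x\iff x\mathrel Ey\iff x\in C_y.$$
The first description shows that $E$ is a preorder, and (G1) makes it antisymmetric. For this order, $K_x={\uparrow}x$ and $C_x={\downarrow}x$.

(c)⇒(d). In the lattice of upsets of $X$, the k-sets are join-dense and the complements of the c-sets are meet-dense. So this distributive lattice is the concept lattice.

(d)⇒(a). Suppose that $l\perp d$ and that both alternatives of the cut rule fail for $k,c$. By density, the two failures say that $k\le u_c\vee l$ and $k\wedge u_d\le u_c$. Since $l\le u_d$,
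$$k=(k\wedge u_c)\vee(k\wedge l)\le u_c .$$
So $k\perp c$. ∎

## 5. Proof of Theorem C

By Theorems A and B, AC implies (i)–(iv). In ZF, (i) implies (iii) by Theorem B. Also (ii) implies (iii), since the proof of (d)⇒(a) works for any polarity. It remains to derive AC from (iii) and from (iv).

**(iii) implies AC.** Let $(S_i)_{i\in I}$ be a family of nonempty sets. We may discard the singletons, so assume that each $S_i$ has at least two elements. Let $\mathcal K=\mathcal C=P$ be the set of partial choice functions, and let $p\bowtie q$ mean that $p\cup q$ is a function.

We claim that the row of $p$ is contained in the row of $p'$ exactly when $p\supseteq p'$. One direction is clear. For the other, let $(i,s)\in p'\setminus p$. Take $s'=p(i)$ if this is defined, and otherwise any $s'\in S_i\setminus\{s\}$. Then $\{(i,s')\}$ is compatible with $p$ and not with $p'$. This proves the claim.

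A directed union of partial choice functions is compatible with $q$ if and only if each term is. So we have a bi-dcpo.

Call a subset of $P$ open if it is closed under extension. The set $\{p:p\perp q\text{ for all }q\in T\}$ is the largest open set disjoint from the open set generated by $T$. So the concept lattice is the algebra of regular open sets of $P$, which is Boolean.

By (iii) and Theorem A(1), the bi-dcpo is bifounded. As $\varnothing\bowtie\varnothing$, it has a point $(p,q)$. For every partial choice function $r\supseteq p\cup q$, the pair $(r,r)$ lies in $\bowtie$ below $(p,q)$, so $r=p=q$. Thus $p$ has no proper extension, and it is a total choice function.

**(iv) implies AC.** Suppose AC fails. Then the partial choice functions of some family, ordered by inclusion, form a nonempty dcpo $P$ with no maximal element. Let $P'$ be a disjoint copy of $P$, and put $Z=P\sqcup\{*\}\sqcup P'$. Define two families of subsets of $Z$:

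- $\mathcal K$ consists of the singletons $\{y\}$ with $y\neq *$, and the *large* sets $\{*\}\cup{\uparrow}p$ with $p\in P$;
- $\mathcal C$ consists of the same singletons, and the large sets $\{*\}\cup{\uparrow}p'$ with $p'\in P'$.

Let $\bowtie$ mean "meets".

*This is a bi-dcpo.* Each ${\uparrow}p$ has at least two elements. So whenever $K\not\subseteq K'$, some $y\ne *$ lies in $K\setminus K'$. Hence the polarity is purified and its orders are inclusion.

A codirected subfamily of $\mathcal K$ containing a singleton has that singleton as its least member. Any other codirected subfamily has the form $\{\{*\}\cup{\uparrow}p:p\in D\}$ with $D$ directed. Its intersection is the large set $\{*\}\cup{\uparrow}\bigvee D$. Since all large sets meet, the row of this set is the intersection of the rows. The argument for $\mathcal C$ is the same.

*The cut rule holds.* Let $K$ meet $C$, and let $L\in\mathcal K$ miss $D\in\mathcal C$.

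Suppose $K\cap C$ contains some $y\neq *$. Then $y\notin L$ or $y\notin D$, and we take $C'=\{y\}$ or $K'=\{y\}$ accordingly.

Otherwise $K$ and $C$ are large. One of $L,D$ is a singleton, and by symmetry we may assume $D=\{y\}$. Write $K=\{*\}\cup{\uparrow}p$. Since $P$ has no maximal element, there is $q\ge p$ with $y\notin{\uparrow}q$. Then $K'=\{*\}\cup{\uparrow}q$ is contained in $K$, misses $D$ and meets $C$.

*The concept lattice is not distributive.* Let $a$ be the join of the k-elements $\{y\}$ with $y\in P'$. The elements $C'$ with $a\le u_{C'}$ are exactly the singletons from $P$. Hence the k-elements below $a$ are exactly the singletons from $P'$.

Take large $K\in\mathcal K$ and $C\in\mathcal C$. No k-element lies below both $K$ and $a$, so $K\wedge a=0$. No $u_{C'}$ lies above both $u_C$ and $a$, so $u_C\vee a=1$. Distributivity would give $K=K\wedge u_C$. But $K\not\le u_C$, because $*\in K\cap C$. So (iv) fails. ∎

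## 6. Tensor products

From now on we work in ZFC. We treat three cases together. The *admissible operations* on sets are codirected intersections together with:

- no unions, in the *plain* case;
- the empty union, in the *pointed* case;
- all finite unions, including the empty one, in the *additive* case.

In each case, the objects are the polarities whose rows and whose columns are closed under the admissible operations. We write $0$ and $\vee$ for the elements given by empty and binary unions. A ko-space is pointed when $\varnothing$ is both a k-set and a c-set. It is additive when both families are closed under finite unions; this follows because $x\in K$ exactly when $K$ meets ${\downarrow}x$, and dually.

Taking preimages preserves admissible operations. The row of $f(k)$ is the preimage of the row of $k$ under $f^t$, so every morphism preserves admissible operations.

A *form* on $A_1,\dots,A_n$ is a set $W\subseteq\prod_i\mathcal K_{A_i}$ such that, for each $i$, fixing all other coordinates leaves a column of $A_i$. The set $\mathcal W$ of forms is closed under admissible operations. The *pure tensors* are the sets
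$$k_1\otimes\dots\otimes k_n=\{W\in\mathcal W:(k_1,\dots,k_n)\in W\}.$$
Let $\mathcal T$ be the least family of subsets of $\mathcal W$ that contains the pure tensors and is closed under admissible operations. Put
$$A_1\otimes\dots\otimes A_n=(\mathcal T,\mathcal W,\ni).$$

**Proposition 2.** In each of the three cases this defines a $*$-autonomous structure, with duality $\partial$ and internal hom $[A,B]=(A\otimes B^\partial)^\partial$.

*Proof.* Every $t\in\mathcal T$ has three properties:

- it is an upset of $(\mathcal W,\subseteq)$;
- it is closed under codirected intersections;
- it contains an admissible union only if it contains one of the terms.

Indeed, pure tensors have these properties, and admissible operations preserve them. Two cases need comment. A codirected family contained in a finite union of upsets is contained in one of them. And finitely many forms lying outside a codirected intersection all lie outside a single member.

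It follows that the map sending a form to its column preserves admissible operations. Testing with pure tensors shows that it is an order-embedding. So $(\mathcal T,\mathcal W,\ni)$ is an object.

Call a function of several k-elements a *multimorphism* if it is a morphism in each variable separately. Multimorphisms compose, and $(k_1,\dots,k_n)\mapsto k_1\otimes\dots\otimes k_n$ is one.

Let $f(\vec k,\vec m)$ be a multimorphism into $B$, with $\vec k\in\prod_i\mathcal K_{A_i}$ and any further variables $\vec m$. For $d\in\mathcal C_B$, the set $W_{\vec m,d}=\{\vec k:f(\vec k,\vec m)\bowtie d\}$ is a form. The set
$$\{d:W_{\vec m,d}\in t\}$$
is a row of $B$ when $t$ is pure. It is a preimage of $t$, so it is a row for every $t\in\mathcal T$. Let $\bar f(t,\vec m)$ be the element with this row.

Then $\bar f$ is a morphism in $t$, with transpose $d\mapsto W_{\vec m,d}$. Now fix $d$ and all variables in $\vec m$ except $m_j$. The set $\{m_j:W_{\vec m,d}\in t\}$ is a column for pure $t$, and hence for all $t$. So $\bar f$ is a multimorphism extending $f$. It is the only one, since morphisms preserve admissible operations.

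This universal property gives a symmetric monoidal structure in the usual way [He]. The unit is the case $n=0$, and the coherence diagrams commute because they commute on pure tensors.

Finally, morphisms $A\otimes B\to D^\partial$ correspond to multimorphisms $A,B\to D^\partial$, and so to forms on $A,B,D$. This description is symmetric in the three objects. With transposition it gives a natural bijection
$$\operatorname{Hom}(A\otimes B,D^\partial)\cong\operatorname{Hom}(A,(B\otimes D)^\partial),$$
as required. ∎

In the pointed and additive cases the unit is $I=\Omega D_1$, which is self-dual.

**Example.** Ko-spaces are not closed under the plain tensor product. Let $X=\{1,2,3\}$, with the singletons as k-sets and as c-sets. The forms on $\Omega X,\Omega X$ are the six permutations. The nine pure tensors form an antichain, and so do the forms. Thus all 18 incident pairs are points. The point $(1\otimes1,\mathrm{id})$ is not prime, because $2\otimes2\bowtie\mathrm{id}$. So the tensor square of $X$ is a generalized ko-space with 18 points that is not a ko-space.

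### Proof of Theorem D

We work in the pointed case. For a form $W$ on $A,B$, write $W(-,l)\in\mathcal C_A$ and $W(k,-)\in\mathcal C_B$ for its sections. Let $c\boxtimes d$ be the product of the columns of $c$ and $d$. It is a form because the empty set is a column.

**Every tensor is pure.** We have $0\otimes l=k\otimes0=0$. Testing against the forms $c\boxtimes d$ shows that, for $k,l\neq0$,
$$k\otimes l\le k'\otimes l'\iff k\le k'\text{ and }l\le l'.\tag{5}$$
So a codirected family of nonzero pure tensors comes from a codirected family of pairs $(k_i,l_i)$. A form contains all the $(k_i,l_i)$ if and only if it contains all the $(k_i,l_j)$, and hence if and only if it contains $(\bigwedge k_i,\bigwedge l_j)$. Thus the pure tensors are closed under admissible operations.

**The map $\pi$.** Put
$$\pi(x,y)=(k_x\otimes k_y,\ c_x\boxtimes c_y).$$
This pair lies in $\bowtie$. To see that it is minimal, let $(k\otimes l,W)\le\pi(x,y)$ with $(k,l)\in W$. Then $k\bowtie c_x$ and $l\bowtie c_y$. By (5) and the minimality of $x$ and $y$, we get $k=k_x$ and $l=k_y$.

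Now $k_x\bowtie W(-,k_y)\le c_x$, so $W(-,k_y)=c_x$. For each $k'\bowtie c_x$ it follows that $k_y\bowtie W(k',-)\le c_y$, so $W(k',-)=c_y$. Hence $W=c_x\boxtimes c_y$, and $\pi(x,y)$ is a point.

The map $\pi$ is injective by (5) and because a nonempty product of sets determines its factors.

**The cut rule implies surjectivity.** Suppose $A$ satisfies the cut rule, so that its points are prime. Let $(k\otimes l,W)$ be a point of $A\otimes B$. Choose a point $x\le(k,W(-,l))$ of $A$. Then $(k_x,l)\in W$, so we can choose a point $y\le(l,W(k_x,-))$ of $B$.

If $k'\bowtie c_x$, then $k'\ge k_x$ by primeness, and so $W(k',-)\ge W(k_x,-)\ge c_y$. Thus $c_x\boxtimes c_y\subseteq W$. It follows that $\pi(x,y)\le(k\otimes l,W)$, and minimality gives equality.

**Surjectivity for $B=A^\partial$ implies the cut rule.** Let $z\in\operatorname{pt}A$. The relation $\bowtie$ of $A$ is itself a form on $A,A^\partial$, and it contains $(k_z,c_z)$. By bifoundedness and surjectivity, there are $x,y\in\operatorname{pt}A$ with $k_x\otimes c_y\le k_z\otimes c_z$ and $c_x\boxtimes k_y\subseteq{\bowtie}$. That is, $k_x\le k_z$, $c_y\le c_z$, and
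$$k\bowtie c_x\text{ and }k_y\bowtie c\ \Longrightarrow\ k\bowtie c.$$
Taking $c=c_y$ gives $c_x\le c_y$. Taking $k=k_x$ gives $k_y\le k_x$. So $x\le z$ and $y\le z$, whence $x=y=z$. The displayed implication now says that $z$ is prime. Theorem B gives the cut rule.

**Ko-spaces.** Let $X,Y$ be pointed ko-spaces, and identify the points of $\Omega X\otimes\Omega Y$ with $X\times Y$. By (5), $\widehat{K\otimes L}=K\times L$. Also,
$$(x,y)\in\hat W\iff{\downarrow}x\boxtimes{\downarrow}y\subseteq W\iff({\uparrow}x,{\uparrow}y)\in W.$$
So $\hat W=R_f$, where $f\colon\Omega X\to\Omega Y^\partial$ is the morphism $K\mapsto W(K,-)$. Every morphism arises from a form in this way, so the c-sets are exactly the c-relations $X\to Y^\partial$.

The least k-set and c-set containing $(x,y)$ are ${\uparrow}x\times{\uparrow}y$ and ${\downarrow}x\times{\downarrow}y$. So the space is a ko-space with the product order. Pointed ko-spaces also contain the unit and are closed under $\partial$. They therefore form a full $*$-autonomous subcategory. ∎

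## 7. Proof of Theorem E

We work in the additive case and use two standard facts.

- A space is stably compact if and only if it is $T_0$, well-filtered, compact and locally compact, and binary intersections of compact saturated sets are compact [GL, Props. 8.3.5 and 8.3.8, §9.1].
- An object $A$ of a symmetric monoidal closed category is dualizable if and only if the name of the identity, $I\to[A,A]$, factors through the canonical map $\nu\colon[A,I]\otimes A\to[A,A]$ [LMS, III.1].

Here $[A,I]\cong A^\partial$, and morphisms out of $I$ are k-elements. The k-elements of $[A,A]$ are the endomorphisms $f$ of $A$, viewed as the forms $\{(k,c):f(k)\bowtie c\}$. Their order and admissible operations are pointwise. The endomorphism $\nu(c\otimes k)$ sends $l$ to $k$ if $l\bowtie c$, and to $0$ otherwise.

So $A$ is dualizable if and only if $\nu(t)=\mathrm{id}$ for some k-element $t$ of $A^\partial\otimes A$.

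### Stably compact spaces are dualizable

Let $A=\Omega X$ with $X$ stably compact. Let $\mathcal S$ be the family of finite unions $S=\bigcup_i C_i\times K_i$ that contain the specialization order $\le$, where the $C_i$ are closed and the $K_i$ are compact saturated. This family contains $X\times X$ and is closed under binary intersections.

If $x\not\le y$, local compactness gives an open $U$ and a compact saturated $K$ with $x\in U\subseteq K\subseteq X\setminus{\downarrow}y$. Then $((X\setminus U)\times X)\cup(X\times K)$ belongs to $\mathcal S$ and omits $(x,y)$. So $\bigcap\mathcal S$ is the order $\le$.

Put $t_S=\bigvee_i C_i\otimes K_i$. By (4), each form $W$ on $A^\partial,A$ has an associated relation $R$ such that $(C,K)\in W$ if and only if $R$ meets $C\times K$. Thus $W\in t_S$ if and only if $R$ meets $S$. So $t_S$ depends only on $S$, and does so monotonically.

Let $t$ be the codirected meet of the $t_S$. Since $R_{\nu(t_S)}=S$, the relation $R_{\nu(t)}$ is $\bigcap\mathcal S={\le}$. Hence $\nu(t)=\mathrm{id}$.

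### Dualizable objects are stably compact spaces

Let $A$ be dualizable. We do not assume distributivity.

Say that $f$ has *finite rank* if $f=\bigvee_{i=1}^n\nu(c_i\otimes k_i)$. In that case
$$f(k)=\bigvee\{k_i:k\bowtie c_i\},\qquad f^t(c)=\bigvee\{c_i:k_i\bowtie c\}.$$
An *approximation* is a finite-rank $f\ge\mathrm{id}$. Explicitly,
$$k\bowtie c\ \Longrightarrow\ k\bowtie c_i\text{ and }k_i\bowtie c\text{ for some }i.\tag{6}$$
For an approximation we also have $f^t\ge\mathrm{id}$.

**Step 1.** *Given finitely many pairs $a_j\perp b_j$, there is an approximation $f$ with $f(a_j)\perp b_j$ for all $j$.*

Call $t$ good if, whenever $\nu(t)(a_j)\perp b_j$ for finitely many pairs, some finite-rank $f\ge\nu(t)$ satisfies $f(a_j)\perp b_j$ for all $j$. Pure tensors are good, and so are finite joins of good elements.

Let $t$ be the meet of a codirected family of good elements. By (1), any finitely many conditions $\nu(t)(a_j)\perp b_j$ already hold for a single member of the family. So $t$ is good.

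Hence every $t$ is good. Apply this to a $t$ with $\nu(t)=\mathrm{id}$.

The statement of Step 1 is self-dual, and it is all we use from now on. So the duals of the following steps also hold.

**Step 2.** Call $(p,q)\in\mathcal K\times\mathcal C$ a *cover* if $k\bowtie c$ implies $k\bowtie q$ or $p\bowtie c$. For a cover, $p\perp c$ implies $c\le q$.

*If $a\perp b$, there is a cover $(p,q)$ with $a\perp q$ and $p\perp b$.*

Take an approximation with $f(a)\perp b$. Put $p=f(a)$ and $q=\bigvee\{c_i:a\perp c_i\}$. This is a cover by (6).

**Step 3.** *$\mathcal C$ and $\mathcal K$ are complete lattices.*

For $Z\subseteq\mathcal C$, let $D(Z)$ be the set of all $q$ for which there are a cover $(p,q)$ and an upper bound $d$ of $Z$ with $p\perp d$. Such a $q$ is above $d$, so it is an upper bound of $Z$.

The set $D(Z)$ is nonempty. Indeed, for any approximation, $\top=\bigvee_i c_i$ is the greatest element of $\mathcal C$ by (6), and $(0,\top)$ is a cover.

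Next, $D(Z)$ is codirected. Let $q_1,q_2\in D(Z)$ have witnesses $p_j,d_j$. Choose an approximation with $f(p_j)\perp d_j$ for $j=1,2$, and form the finite join
$$e=\bigvee\{c_i:k_i\bowtie z\text{ for some }z\in Z\}.$$
We have $z\le f^t(z)\le e$ for each $z\in Z$, and $e\le f^t(d_j)$ for $j=1,2$. So $e$ is an upper bound of $Z$, and $p_1\vee p_2\perp e$. Step 2 gives a cover $(p,q)$ with $p_1\vee p_2\perp q$ and $p\perp e$. Then $q\in D(Z)$, and $p_j\perp q$ gives $q\le q_j$.

So $\bigwedge D(Z)$ exists and is an upper bound of $Z$. Let $d$ be any upper bound, and let $k\perp d$. Step 2 gives $q\in D(Z)$ with $k\perp q$, so $k\perp\bigwedge D(Z)$. Hence $\bigwedge D(Z)\le d$.

Thus $\bigwedge D(Z)$ is the supremum of $Z$. In particular, $c=\bigwedge D(\{c\})$.

**Step 4.** *If $k\perp c\wedge c'$, there are $p\perp c$ and $p'\perp c'$ such that every approximation with $f(p)\perp c$ and $f(p')\perp c'$ satisfies $k\perp f^t(c)\wedge f^t(c')$.*

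By Step 3, $c\wedge c'$ is the codirected meet of the elements $q\wedge q'$ with $q\in D(\{c\})$ and $q'\in D(\{c'\})$. By (1), $k\perp q\wedge q'$ for one such pair. Take covers $(p,q)$ and $(p',q')$ with $p\perp c$ and $p'\perp c'$.

If $f(p)\perp c$, then $p\perp f^t(c)$, and so $f^t(c)\le q$. Likewise $f^t(c')\le q'$. This proves the claim.

**Step 5.** *$A$ satisfies the cut rule.*

Let $k\bowtie c$ and $l\perp d$. Take a cover $(p,q)$ with $l\perp q$ and $p\perp d$. It suffices to show that $k\bowtie c\wedge q$ or $k\wedge p\bowtie c$.

Suppose both fail. Step 4 and its dual give four pairs, to which we apply Step 1. We obtain a single approximation $f$ with
$$k\perp f^t(c)\wedge f^t(q)\qquad\text{and}\qquad f(k)\wedge f(p)\perp c.$$
By (6), choose $i$ with $k\bowtie c_i$ and $k_i\bowtie c$.

- If $p\bowtie c_i$, then $k_i\le f(k)\wedge f(p)$. This contradicts $k_i\bowtie c$.
- If $p\perp c_i$, then $c_i\le q\le f^t(q)$, and also $c_i\le f^t(c)$. This contradicts $k\bowtie c_i$.

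**Step 6.** *The space of $A$ is stably compact.*

By Theorems A and B we may assume $A=\Omega X$ for a ko-space $X$. Both families are closed under finite unions.

Meets in the complete lattice $\mathcal K$ are intersections: if $x$ lies in every member of a family, then $K_x$ is a lower bound of that family. This includes the empty family, so $X\in\mathcal K$. The same holds for $\mathcal C$.

So $\mathcal C$ is the family of closed sets of a $T_0$ topology whose specialization order is the order of $X$. The k-sets are upsets, and they are compact by (G3).

A cover $(P,Q)$ satisfies $P\cup Q=X$, as one sees by testing it on the pairs $({\uparrow}x,{\downarrow}x)$. Let $U$ be open and $x\in U$. Step 2, applied to ${\uparrow}x$ and $X\setminus U$, gives
$$x\in X\setminus Q\subseteq P\subseteq U.$$
So every point has a neighbourhood base of k-sets, and $X$ is locally compact.

Let $S$ be compact and saturated, and let $y\notin S$. Finitely many k-set neighbourhoods contained in $X\setminus{\downarrow}y$ cover $S$. Their union is a k-set that contains $S$ and omits $y$. Hence $S$ is an intersection of k-sets, and so is a k-set.

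Thus $\mathcal K$ is exactly the family of compact saturated sets. It contains $X$ and is closed under intersections, and (G3) says that $X$ is well-filtered. Therefore $X$ is stably compact. ∎

## References

- [AJ] M. Abbadini, A. Jung, *On the symmetry behind duality*, arXiv:2507.18245.
- [Ba1] M. Barr, *∗-Autonomous Categories*, with an appendix by P.-H. Chu, Lecture Notes in Math. 752, Springer, 1979.
- [Ba2] M. Barr, *The separated extensional Chu category*, Theory Appl. Categ. 4 (1998).
- [BCM] G. Bezhanishvili, L. Carai, P. Morandi, *Duality theory for bounded lattices: a comparative study*, arXiv:2502.21307.
- [CGH] A. P. K. Craig, M. J. Gouveia, M. Haviar, *Canonical extensions of lattices are more than perfect*, arXiv:2001.04182.
- [E1] M. Erné, *Distributive laws for concept lattices*, Algebra Universalis 30 (1993), 538–580.
- [E2] M. Erné, *General Stone duality*, Topology Appl. 137 (2004), 125–158.
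- [E3] M. Erné, *Choiceless, pointless, but not useless: dualities for preframes*, Appl. Categ. Structures 15 (2007), 541–572.
- [GL] J. Goubault-Larrecq, *Non-Hausdorff Topology and Domain Theory*, Cambridge University Press, 2013.
- [GW] B. Ganter, R. Wille, *Formal Concept Analysis*, Springer, 1999.
- [He] C. Hermida, *Representable multicategories*, Adv. Math. 151 (2000).
- [HL] J. D. Halpern, A. Lévy, *The Boolean prime ideal theorem does not imply the axiom of choice*, Proc. Sympos. Pure Math. 13, Part I, 1971.
- [HR] D. A. Higgs, K. A. Rowe, *Nuclearity in the category of complete semilattices*, J. Pure Appl. Algebra 57 (1989).
- [JKM] A. Jung, M. Kegelmann, M. A. Moshier, *Stably compact spaces and closed relations*, Electron. Notes Theor. Comput. Sci. 45 (2001), 209–231.
- [KMJ] A. Kurz, M. A. Moshier, A. Jung, *From zero-dimensional to continuous dualities: a double-categorical account*, arXiv:2610.07695.
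- [La] F. Lamarche, *From Chu spaces to cpos*, in Theory and Formal Methods of Computing 94, Imperial College Press.
- [LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213, Springer, 1986.
- [Ma] J. Marquès, *Compact-open dualities for stably continuous posets*, arXiv:2608.03837.
- [Mo] M. A. Moshier, *A relational category of Birkhoff polarities*, arXiv:2408.09080.
- [Pl] M. Ploščica, *A natural representation of bounded lattices*, Tatra Mt. Math. Publ. 5 (1995).
- [Ur] A. Urquhart, *A topological representation theory for lattices*, Algebra Universalis 8 (1978).
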